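\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{The Price of Conditioning in Post-selection Inference for Changepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Post-selection $p$-values measure the evidence for a changepoint that was detected from the same data. They are exactly valid, but their power has mainly been studied by simulation. We determine it for well-separated changes in a Gaussian mean, detected by $L_0$ penalised least squares. The ideal $p$-value of Carrington and Fearnhead, which conditions on as little as possible, has asymptotically the same power as an oracle that is told where the change is. If $\Delta$ is the standardised size of the change, its type II error decays exponentially in $\Delta^2$, and it confirms all of $K$ changes at the oracle's sharp threshold $\Delta^2=4\log K$. By contrast, every test that conditions on the projection of the data orthogonal to the test statistic has type II error at least of order $\Delta^{-4}$ for a jump of fixed size. We derive the limiting power of the Monte Carlo $p$-values that lie between these two extremes. For a jump of size $\delta$, they recover the lost power to first order if and only if the Monte Carlo sample size is of larger order than $\delta^{-2}$. Finally, for any data set and a logarithmic penalty, the ideal $p$-value can be estimated to any relative accuracy in expected polynomial time, by an estimator that is itself a valid $p$-value.
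\end{abstract}

\section{Introduction}

A changepoint algorithm returns a list of locations, and a user will want to know which of them to believe. One family of methods gives guarantees for the list as a whole, by controlling the family-wise error rate \citep{frick,fryz,jia} or the false discovery rate \citep{davis,wei}. Another attaches a $p$-value to each detected change, and allows for the re-use of the data by conditioning on that change having been detected \citep{fithian}. This paper concerns the second approach, which is reviewed by \citet{neufeld}.

To remove nuisance parameters and make the calculation feasible, post-selection $p$-values condition on more than the detection event. \citet{hyun}, \citet{duy} and \citet{jewell} all fix the projection of the data orthogonal to the test statistic, which leaves a Gaussian distribution truncated to a subset of a line. \citet{cf} observed that, to test for a change within a window, it is enough to fix the data outside the window and the sample mean inside it. They call the result the ideal $p$-value. As it appears to be intractable, they approximate it by averaging over $N$ lines. They prove that this is valid for every $N$, and find in simulations that $N$ of about 10 gives a clear gain in power.

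The size of that gain has remained unknown. Conditioning discards information \citep{fithian,goeman}, truncation to a line can give confidence intervals of infinite expected length \citep{kl}, and conditioning on less often helps \citep{liu}. \citet{cf} show that the ideal test is most powerful given its own conditioning event, when the change is exactly at the tested location. None of these results says how far any of the tests falls short of one that involves no selection. Nor is it known how $N$ should be chosen, or whether the ideal $p$-value can be computed. General samplers such as that of \citet{he} can be applied to it, but their cost depends on properties of the selection event that have to be established for each problem.

We answer these questions for the change in mean model with $L_0$ penalised detection. We first show that, for every data set, the ideal $p$-value is within an explicit factor of the naive one. This leads to a valid estimator of it with guaranteed relative error (Theorem~\ref{th:compute}). For well-separated changes, we then show that minimal conditioning has no asymptotic cost, as the ideal test matches an oracle that knows the location of the change (Theorem~\ref{th:oracle}). Conditioning on a line has a large cost. We give a formula for the limiting power with any number of lines (Theorem~\ref{th:mc}), and show that with a fixed number the type II error decays only polynomially (Theorem~\ref{th:poly}). To confirm $K$ changes, the standardised signal must then be at least of order $K^{1/4}$, where order $\sqrt{\log K}$ suffices for the ideal test. To our knowledge these are the first sharp power results for post-selection changepoint tests. Proofs are in the Appendix.

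\section{Background}

\subsection{Detecting changes in mean}

We observe $X_i=\mu_i+\epsilon_i$ for $i=1,\ldots,n$. The errors are independent and Gaussian with known variance, which we scale to 1. The mean is piecewise constant with changes at $\tau_1<\cdots<\tau_K$, and we set $\tau_0=0$ and $\tau_{K+1}=n$. Given data $x$ and a penalty $\beta>0$, the detector finds an $f\in\mathbb{R}^n$ that minimises
\begin{equation}\label{eq:l0}
\|x-f\|_2^2+\beta\,\#\{t:f_t\neq f_{t+1}\},
\end{equation}
and returns $\M(x)=\{t:f_t\ne f_{t+1}\}$. Ties may be broken by any fixed measurable rule. The minimiser can be found by dynamic programming in $O(n^2)$ time \citep{jackson,killick}. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$.

\subsection{Post-selection $p$-values}

Fix a window size $h$ and a detected change $t$ with $h\le t\le n-h$. The null hypothesis is that $\mu$ is constant on the window $(t-h,t+h]$. Let $\nu$ be the unit vector equal to $(2h)^{-1/2}$ on the left half of the window, $-(2h)^{-1/2}$ on the right half, and zero elsewhere. The test statistic is $z=\nu^TX$. The naive $p$-value, which ignores selection, is $p_0=2\bar\Phi(|z|)$.

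Let $\psi_1$ be the vector of residuals of $X$ about the sample mean of each half of the window. For a real number $s$ and a residual vector $\psi$, let $X'(s,\psi)$ equal $X$ outside the window, and equal the sample mean of the window plus $s\nu+\psi$ inside it. Thus $X=X'(z,\psi_1)$. Under the null, given the data outside the window and the sample mean inside it, the data are distributed as $X'(Z,\psi)$. Here $Z\sim N(0,1)$, and $\psi$ is the residual vector of an independent standard Gaussian sample. Define
\[
\cS_\psi=\{s:t\in\M(X'(s,\psi))\},\qquad w_\psi(u)=\Pr(|Z|\ge u,\ Z\in\cS_\psi),\qquad H(u)=\E_\psi\, w_\psi(u).
\]
The ideal and Monte Carlo $p$-values of \citet{cf} are
\[
p_I=\frac{H(|z|)}{H(0)},\qquad p_N=\frac{\sum_{j=1}^N w_{\psi_j}(|z|)}{\sum_{j=1}^N w_{\psi_j}(0)}\quad(N\ge1),
\]
where $\psi_2,\ldots,\psi_N$ are independent draws of $\psi$. Each is uniform under the null, given $t\in\M(X)$. Taking $N=1$ gives the $p$-value of \citet{jewell}.

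We call a test \emph{line-conditional} if it has level $\alpha$ given $t\in\M(X)$ and given $X-z\nu$. This class contains the test based on $p_1$, and every test that conditions on still more.

\section{The cost of conditioning}

\subsection{Computing the ideal $p$-value}

The ideal $p$-value is a ratio of two probabilities that may both be tiny. We estimate each with the scheme of \citet{huber}, whose relative error has a known distribution.

Fix an integer $r\ge2$. Draw $(Z,\psi)$ and run the detector on $X'(Z,\psi)$, repeating until $t$ has been detected $r$ times. If this takes $J$ runs, draw $\Gamma_0\sim\mathrm{Gamma}(J,1)$. Do the same with $Z$ conditioned on $|Z|\ge|z|$ to obtain $\Gamma_1$, and set
\[
\hat p=\frac{r}{r-1}\;p_0\;\frac{\Gamma_0}{\Gamma_1}.
\]

\begin{theorem}\label{th:compute}
Let $\pi_\beta=2\bar\Phi(\sqrt{3\beta})$. The following hold for every data set, window size and penalty.
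\begin{enumerate}
\item[(a)] $\pi_\beta\, p_0\le p_I\le p_0/\pi_\beta$.
\item[(b)] $\hat p=p_IR$, where $R$ is independent of the data and $(r-1)R/r$ has the $F_{2r,2r}$ distribution. The expected number of runs of the detector is at most $2r/\pi_\beta$.
\item[(c)] Under the null, $\Pr\{\hat p\le\alpha\mid t\in\M(X)\}\le\alpha$ for all $\alpha$.
\end{enumerate}
\end{theorem}

As $R=1+O_P(r^{-1/2})$, the relative error does not depend on how small $p_I$ is. If $\beta=O(\log n)$, the expected running time is polynomial in $n$ and $r$. Part (a) also shows that the ideal test rejects whenever $z^2\ge3\beta+2\log(1/\alpha)$, because $e^{u^2/2}\bar\Phi(u)$ is decreasing. So it confirms any detected change with $|z|$ a large multiple of $\sqrt{\log n}$, whatever the rest of the signal looks like.

\subsection{The ideal $p$-value has oracle power}

To obtain sharp results we focus on one change $\tau_k$, whose jump has absolute size $\delta$. Its standardised size is
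\[
\Delta=\delta\sqrt{h/2}.
\]
All quantities, including $k$ and $K$, may vary with $n$, subject to the following assumption.

\medskip\noindent\textbf{Assumption A.} The penalty satisfies $\beta\ge C_0\log n$, for a sufficiently large absolute constant $C_0$. Every true segment has length at least $\ell$, and every jump has absolute size at least a fixed multiple of $\delta$. As $n\to\infty$, we have $\ell/(\beta h)\to\infty$ and $\Delta\to\infty$.
\medskip

A penalty of this form is usual in the theory of (\ref{eq:l0}), see \citet{wang}. The condition on $\ell$ makes the segments longer than the window by slightly more than a factor $\beta$. Without $\Delta\to\infty$ the detected change need not lie within $h$ of the true one.

Let $\hat\tau$ be the detected change nearest to $\tau_k$. From now on each $p$-value is evaluated at $t=\hat\tau$, and is set to 1 if no change is detected at distance less than $h$ from $\tau_k$. A test \emph{confirms} $\tau_k$ if there is such a detection and the test rejects at $\hat\tau$. Our benchmark is an oracle that is told $\tau_k$ and so needs no adjustment for selection. It computes the statistic $z_{\rm or}$ at $t=\tau_k$, and reports $p_{\rm or}=2\bar\Phi(|z_{\rm or}|)$.

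\begin{theorem}\label{th:oracle}
Under Assumption A, let $p$ be $p_I$, or $\hat p$ with any fixed $r\ge2$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\sup_{n^{-2}\le\alpha\le1}\big|\Pr(p\le\alpha)-\Pr(p_{\rm or}\le\alpha)\big|\to0$;
\item[(b)] $\E\,p\le\exp\{-\Delta^2/4+O(\Delta)\}+O(n^{-10})$.
\end{enumerate}
If also $\Delta^2\le\beta/3600$, then (a) holds over all $\alpha\in(0,1]$, and computing $\hat p$ takes $O_P(h)$ runs of the detector.
\end{theorem}

The exponent in (b) is that of the oracle, since $\E\,p_{\rm or}=2\Phi(\Delta/\sqrt2)\bar\Phi(\Delta/\sqrt2)$. By Markov's inequality, (b) bounds the type II error at any level. It also gives a sharp threshold for the procedure of \citet{holm}, which \citet{cf} use when several changes are detected.

\begin{corollary}\label{cor:holm}
Suppose Assumption A holds and all $K$ jumps have absolute size $\delta$. Fix $\alpha\in(0,1)$ and $\eta>0$. If $\Delta^2\ge(4+\eta)\log K$, then Holm's procedure applied to $p_I$ or $\hat p$ confirms all $K$ changes with probability tending to 1. If $\Delta^2\le(4-\eta)\log K$, this probability tends to 0 even with the oracle's $p$-values.
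\end{corollary}

\subsection{Conditioning on one or more lines}

Our next result involves a random walk $S_j$ with standard normal steps. For $a>0$, let $Q_a=\sup_{j\ge0}(S_j-aj)$ and
\[
q(a)=\Pr(Q_a=0)=\exp\Big\{-\sum_{j\ge1}j^{-1}\bar\Phi(a\sqrt j)\Big\}.
\]
This is also the probability that $S_j+aj>0$ for all $j\geq1$. For $v\in(0,1)$, put $a=v\delta/2$ and $a'=(2-v)\delta/2$. With $Q_a$ and $Q_{a'}$ taken from independent walks, define
\[
G_\delta(v)=q(a)^2+2\,\frac{q(a)}{q(a')}\,\Pr(Q_{a'}>Q_a).
\]

\begin{theorem}\label{th:mc}
Suppose Assumption A holds, $\Delta^2\le\beta/3600$, and $\delta$ is fixed or tends to 0. Let $N\geq1$ vary arbitrarily with $n$, and let the level satisfy $2\log(1/\alpha)/\Delta^2\to1-v^2$ for some $v\in(0,1)$. Then $\Pr(p_I>\alpha)\to0$, whereas
\begin{equation}\label{eq:power}
\Pr(p_N>\alpha)=\{1-G_\delta(v)\}\,\{1-q(v\delta/2)^2\}^{N-1}+o(1),
\end{equation}
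and $G_\delta(v)<1$. No line-conditional test confirms $\tau_k$ with probability more than $G_\delta(v)+o(1)$. If $\delta\to0$ and $N\delta^2\to\lambda\in[0,\infty]$, then $G_\delta(v)\to v^2/(2-v)$ and
\[
\Pr(p_N>\alpha)\to\Big(1-\frac{v^2}{2-v}\Big)e^{-\lambda v^2/2}.
\]
\end{theorem}

Thus the oracle and the ideal test have a sharp threshold at $\Delta^2=2\log(1/\alpha)$, and line-conditional tests have none. For small jumps, at twice the threshold their limiting power is at most 39\%. To reach 90\% they need $\Delta^2$ to be about 15 times the threshold.

The power of $p_N$ tends to 1 if and only if $N\delta^2\to\infty$. For $\delta=1$ and $v$ near 1, each extra sample multiplies (\ref{eq:power}) by about $0.72$. This is consistent with the finding of \citet{cf}, for $\delta\geq1$, that the gain levels off at modest $N$. For $\delta=0.2$ the factor is about $0.98$, and ten samples achieve little.

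The loss persists at a fixed level, and for arbitrarily large $\Delta$.

\begin{theorem}\label{th:poly}
Suppose Assumption A holds, with $\delta$ and $\alpha\in(0,1)$ fixed. There is a $c=c(\delta,\alpha)>0$ such that, for all large $n$ and every $N\ge1$,
\[
\Pr(p_N>\alpha)\ge c^N\Delta^{-4}.
\]
Every line-conditional test fails to confirm $\tau_k$ with probability at least $c\Delta^{-4}$.
\end{theorem}

Suppose there are $K$ jumps of size $\delta$ and $N$ is fixed. The expected number left unconfirmed is at least $c^NK/\Delta^4$, even with no correction for multiple testing. To make this small we need $\Delta\gg K^{1/4}$, against $\Delta\approx2\sqrt{\log K}$ in Corollary~\ref{cor:holm}.

\subsection{Intuition behind the results}

Near a true change, the detector picks the peak of a cumulative sum of the data. Reducing $s$ in $X'(s,\psi)$ flattens this peak, until at some value $L(\psi)$ the maximum moves elsewhere. So $\cS_\psi$ is approximately the half-line $[L(\psi),\infty)$, and
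\[
-2\log p_1\approx z^2-L(\psi_1)^2.
\]
The observed peak is only a little higher than its neighbours, so $L(\psi_1)$ is a random fraction of $z$, which can be close to 1. This closeness to the truncation point is the same mechanism as in \citet{kl}.

The ideal $p$-value averages over $\psi$. A proportion of order $s^2/h$ of the residual vectors have $L(\psi)<s$. The factor $1/h$ cancels from $H(|z|)/H(0)$, and what remains is the naive $p$-value up to a power of $z$. The Monte Carlo $p$-value replaces $L(\psi_1)$ by $\min_jL(\psi_j)$. It improves once it finds a $\psi_j$ with $L(\psi_j)<v\Delta$, which takes of order $h/\Delta^2\asymp\delta^{-2}$ draws.

\subsection{Extension to other detection algorithms}

The proofs of Theorems~\ref{th:oracle} and~\ref{th:mc} use one property of the detector, stated as (\ref{eq:slopes}) in the Appendix. When the noise is moderate, it must report a single change near $\tau_k$, placed at the peak of the centred cumulative sum. The theorems therefore hold for any detector with this property. One example is least squares with the number of changes fixed at $K$, since by Lemma~\ref{lem:structure} its solutions then minimise (\ref{eq:l0}). For $K=1$ this is one step of binary segmentation.

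\section{Discussion}

For well-separated changes, the power lost by line-conditional tests is caused by the extra conditioning, and essentially none of it by selection. Removing that conditioning turns a polynomial error rate into the oracle's exponential one, and $\hat p$ achieves this with a finite-sample guarantee of validity.

Several questions remain. Theorems~\ref{th:oracle}--\ref{th:poly} are asymptotic, and our constant $C_0$ is much larger than the penalties used in practice. We do not claim that the exponent 4 in Theorem~\ref{th:poly} is sharp. The worst-case cost in Theorem~\ref{th:compute} is polynomial but large. Corollary~\ref{cor:holm} concerns power, and does not address error control when the number of tests is random. Finally, binary segmentation with several changes centres its cumulative sums differently, and we do not know whether minimal conditioning is free in that case.

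\appendix
\section{Proofs}

For an interval $I$, write $x(I)=\sum_{i\in I}x_i$ and $\bar x_I=x(I)/|I|$. If a minimiser of (\ref{eq:l0}) is constant on $(t-u,t+u]$, then
\begin{equation}\label{eq:split}
\frac u2\big(\bar x_{(t-u,t]}-\bar x_{(t,t+u]}\big)^2\le3\beta .
\end{equation}
Indeed, refitting the two halves by their own means adds at most three changes, and reduces the sum of squares by at least the left-hand side.

\subsection{Proof of Theorem \ref{th:compute}}

\begin{proof}
Let $x=X'(Z,\psi)$ and $A=(x_t-x_{t+1})/\sqrt2$. Then $A$ is standard normal and jointly Gaussian with $Z$. By (\ref{eq:split}) with $u=1$, $t\in\M(x)$ whenever $|A|>\sqrt{3\beta}$. For centred jointly Gaussian variables, the events $\{|A|\le a\}$ and $\{|Z|<u\}$ are non-negatively correlated \citep{sidak}, and hence so are their complements. Therefore
\[
\omega(u):=\Pr\{t\in\M(x)\mid|Z|\ge u\}\in[\pi_\beta,1]\qquad\text{for all }u\ge0.
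\]
Since $p_I=p_0\,\omega(|z|)/\omega(0)$, this gives (a).

The two loops have success probabilities $\omega(0)$ and $\omega(|z|)$, which gives the bound on the number of runs. Regard the runs as arrivals of a unit-rate Poisson process, so that $\Gamma_0$ is the time of the $r$th success. By thinning, given the data, $\omega(0)\Gamma_0$ and $\omega(|z|)\Gamma_1$ are independent $\mathrm{Gamma}(r,1)$ variables. This proves (b).

A $\mathrm{Gamma}(r,1)$ variable has mean $r$, and its reciprocal has mean $1/(r-1)$. So $\E(1/R)=1$ and $\E R\le4$. Under the null and given selection, $p_I$ is uniform and independent of $R$. Hence the probability in (c) is $\E\min(1,\alpha/R)\le\alpha$.
\end{proof}

\subsection{Preliminary results}

From here on Assumption A holds, $n$ is large, and $c$ and $C$ are positive constants whose values may change. By symmetry we take the mean to fall from $m+\delta/2$ to $m-\delta/2$ at $\tau_k$. Put
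\[
\rho=\sqrt{\beta/\ell},\qquad B=\sqrt\beta/20,\qquad \|x\|_*=\max_I|x(I)|/\sqrt{|I|},
\]
where the maximum is over intervals. Note that $\|x\|_*\le\|x\|_2$. By Assumption A, $\rho\sqrt{2h}\le1$ and $\rho/\delta\to0$. If $y$ is a centred Gaussian vector with covariance at most the identity, a union bound gives
\begin{equation}\label{eq:ms}
\Pr(\|y\|_*>u)\le n^2e^{-u^2/2}.
\end{equation}
We take $C_0$ large enough that $B^2/\log n$ exceeds any absolute constant we need. In particular, the event $\cE=\{\|\epsilon\|_*\le B/100\}$ has probability at least $1-n^{-10}$.

We use the following classical facts about Gaussian random walks \citep[Chapters 8 and 10]{siegmund}. The function $q$ is continuous and strictly increasing, and $\Pr(Q_a>y)\le e^{-2ay}$. As $a\to0$, $q(a)/a\to\sqrt2$ and $2aQ_a$ converges in law to a standard exponential variable. Also, by time inversion, $(S_j/j)_{j\geq1}$ has the law of $(W(1/j))_{j\geq1}$ for a Brownian motion $W$. The reflection principle then gives
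\begin{equation}\label{eq:inv}
\Pr(S_j\ge aj\text{ for some }j\ge u)\le2\bar\Phi(a\sqrt u).
\end{equation}
Our first lemma concerns the corresponding bridge. Let
\[
b_h(a)=\Pr(S_j/j-S_h/h+a>0\text{ for }j=1,\ldots,h),
\]
which is non-decreasing in $a$ and zero for $a\le0$.

\begin{lemma}\label{lem:bridge}
For $a>0$, we have $2\Phi(a)-1\le b_h(a)\le C(a+h^{-1/2})$. If $a$ is bounded and $a\sqrt h\to\infty$, then $b_h(a)/q(a)\to1$.
\end{lemma}

\begin{proof}
The variables $S_j/j-S_h/h$ have the joint law of $W(1/j-1/h)$. So $b_h(a)\ge\Pr(\min_{[0,1]}W>-a)=2\Phi(a)-1$.

Let $q_h(a)=\Pr(S_j+aj>0\text{ for }j=1,\ldots,h)$. The bridge is independent of $\xi=S_h/\sqrt h$, so
\begin{equation}\label{eq:mix}
q_h(a)=\E\,b_h(a+\xi/\sqrt h).
\end{equation}
Increasing events of independent variables are non-negatively correlated \citep{harris}. Applying this to the walk being positive up to time $h$ and after time $h$, and using (\ref{eq:inv}), gives
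\begin{equation}\label{eq:harris}
q(a)\le q_h(a)\le q(a)/\{2\Phi(a\sqrt h)-1\}.
\end{equation}
Hence $b_h(a)\le2q_h(a+h^{-1/2})\le Cq(a+h^{-1/2})\le C(a+h^{-1/2})$.

Now let $a\sqrt h\to\infty$ and fix $\eta\in(0,1)$. By (\ref{eq:mix}) and (\ref{eq:harris}),
\[
b_h(a)\Pr(\xi\ge-\eta a\sqrt h)\le q_h((1+\eta)a)=\{1+o(1)\}\,q((1+\eta)a).
\]
By the same two displays and the upper bound just proved,
\[
q((1-\eta)a)\le b_h(a)+C\,\E\big[a+(1+|\xi|)/\sqrt h\,;\ \xi>\eta a\sqrt h\big]=b_h(a)+o(a).
\]
Since $q(a)/a$ extends to a positive continuous function on $[0,\infty)$, letting $\eta\to0$ completes the proof.
\end{proof}

Next we describe the detector when the noise is moderate. Consistency results of this kind are known \citep{wang,verzelen}. We need a deterministic version, since we will apply it to perturbed data. Let $I_j=(\tau_{j-1},\tau_j]$ be the $j$th true segment and $\mu_{(j)}$ its mean. Let $\delta_j$ be the absolute jump at $\tau_j$ and $\delta_*=\min_j\delta_j$, so that $\ell\delta_*^2/\beta\to\infty$. Let $I_*$ be the set of integers within $\ell/2$ of $\tau_k$.

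\begin{lemma}\label{lem:structure}
Suppose $\|x-\mu\|_*\le\sqrt\beta/8$. Then any minimiser $f$ of (\ref{eq:l0}) has exactly $K$ changes, and its levels $\theta_1,\ldots,\theta_{K+1}$ satisfy
\[
|\theta_j-\mu_{(j)}|\le\rho/4,\qquad|\theta_j-\bar x_{I_j}|\le C\beta/(\delta_*\ell).
\]
Exactly one change of $f$ lies in $I_*$. It maximises $\sum_{i\le t}(x_i-\hat m)$ over $t\in I_*$, where $\hat m=(\theta_k+\theta_{k+1})/2$.
\end{lemma}

\begin{proof}
Let $e=x-\mu$. Call the intersection of a segment of $f$ with a true segment a \emph{piece}. On each piece $P$,
\begin{equation}\label{eq:piece}
\sum_{i\in P}(x_i-f_i)^2\ge\sum_{i\in P}e_i^2-e(P)^2/|P|\ge\sum_{i\in P}e_i^2-\beta/64 .
\end{equation}
A true segment contains at most three pieces. Otherwise two adjacent pieces would be whole segments of $f$. Replacing $f$ by $\mu$ on these would remove a change, at a cost of at most $\beta/32$.

Let $P_j$ be a longest piece in $I_j$, so $|P_j|\ge|I_j|/3$. Let $J_j$ be the segment of $f$ containing it, and $\theta_j=\bar x_{J_j}$ its level. If $f$ is constant on $(\tau_j-u,\tau_j+u]$ with $u\le\ell$, then (\ref{eq:split}) gives $\delta_j\sqrt{u/2}\le\sqrt{3\beta}+\sqrt{2\beta}/8$. Thus $u\le8\beta/\delta_j^2=o(\ell)$. It follows that $J_j$ extends beyond $I_j$ by at most $8\beta/\delta_j^2$ points on the right, and at most $8\beta/\delta_{j-1}^2$ on the left. In particular the $J_j$ are distinct, and
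\begin{equation}\label{eq:level}
|\theta_j-\mu_{(j)}|\le\frac{16\beta}{\delta_*|J_j|}+\frac18\sqrt{\frac\beta{|J_j|}}\le\frac14\sqrt{\frac\beta{|I_j|}} .
\end{equation}

The gap between $P_j$ and $P_{j+1}$ consists of at most four pieces. Change $f$ on this gap to $\theta_j$ within $I_j$, and to $\theta_{j+1}$ within $I_{j+1}$. By (\ref{eq:level}), the new sum of squares on each of these two parts exceeds $\sum e_i^2$ by at most $\beta/16+\beta/16$. With (\ref{eq:piece}), the total sum of squares rises by at most $\beta/4+\beta/16<\beta$. So $f$ has only one change between $P_j$ and $P_{j+1}$. The same argument shows that it has none before $P_1$ or after $P_{K+1}$. Hence the segments of $f$ are $J_1,\ldots,J_{K+1}$, and its $j$th change is within $8\beta/\delta_j^2$ of $\tau_j$.

The intervals $J_j$ and $I_j$ differ by at most $8\beta/\delta_*^2$ points at each end. Summing $x_i-\bar x_{I_j}$ over either end gives at most $C\beta/\delta_*$ in absolute value. As the sum over $I_j$ is zero, $|\theta_j-\bar x_{I_j}|\le C\beta/(\delta_*|J_j|)$.

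Finally, $\theta_k>\theta_{k+1}$ by (\ref{eq:level}). If we move the $k$th change to $t\in I_*$ and keep the levels fixed, the sum of squares is a constant minus $2(\theta_k-\theta_{k+1})\sum_{i\le t}(x_i-\hat m)$. This gives the last claim.
\end{proof}

Define the \emph{slopes} of $x$ at $t\in I_*$ to be the numbers $\bar x_{(u,t]}-m$ for $u<t$, and $m-\bar x_{(t,u]}$ for $u>t$, with $u\in I_*$. As $|\hat m-m|\le\rho$, Lemma~\ref{lem:structure} shows that, if $\|x-\mu\|_*\le\sqrt\beta/8$, then $\M(x)$ has one point in $I_*$ and
\begin{equation}\label{eq:slopes}
\text{all slopes at $t$ exceed $\rho$}\ \Longrightarrow\ t\in\M(x)\ \Longrightarrow\ \text{all slopes at $t$ are at least $-\rho$}.
\end{equation}

Let $d=|\hat\tau-\tau_k|$. On $\cE$, apply (\ref{eq:slopes}) to the slope between $\hat\tau$ and $\tau_k$. It shows that the errors between these points have a sum of absolute size at least $d(\delta/2-\rho)$, and of a sign determined by the side on which $\hat\tau$ lies. With (\ref{eq:inv}), this gives
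\begin{equation}\label{eq:loc}
\delta\sqrt d\le3B/100\ \text{ on }\cE,\qquad\Pr(\cE,\,d\ge u)\le4\bar\Phi\{(\delta/2-\rho)\sqrt u\}.
\end{equation}

For a window centred at $t$ with $|t-\tau_k|<h$, we need three more quantities.
\begin{itemize}
\item $Y=\sqrt{2h}\,(\bar X_{(t-h,t+h]}-m)$ is the standardised mean of the window.
\item Let $O_i$ be the sum of $X-m$ over the $i$ points just left of the window, or of $m-X$ over the $i$ points just right of it. Put $D=\sqrt{2/h}\,\max(\rho i-O_i)$, where the maximum is over both sides and all $i\ge0$ that stay within $I_*$.
\item The slopes of $X'(s,\psi)$ at $t$ of length at most $h$ all increase with $s$ at rate $(2h)^{-1/2}$. Define $L(\psi)$ so that the smallest of them equals $\{s-L(\psi)\}/\sqrt{2h}$.
\end{itemize}
The two slopes of length $h$ are $(s\pm Y)/\sqrt{2h}$, so $L(\psi)\ge|Y|$. The partial sums of $\psi$ on the two halves of the window are independent bridges, so
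\begin{equation}\label{eq:Llaw}
\Pr{}_\psi\{L(\psi)<s\}=b_h\Big(\frac{s+Y}{\sqrt{2h}}\Big)\,b_h\Big(\frac{s-Y}{\sqrt{2h}}\Big)\le\frac{C(1+|s|)^2}h .
\end{equation}
The bound follows from Lemma~\ref{lem:bridge}, because the product vanishes unless $|Y|<s$. Put $U=|Y|+D+2$. Call $\psi$ \emph{good} if $\|\psi\|_*\le B$ or $\psi=\psi_1$.

\begin{lemma}\label{lem:select}
Suppose $\cE$ holds and $d<h$, and take $t=\hat\tau$. Then $|z-\Delta|\le B/20$ and $|Y|\le B/25$. If $\psi$ is good and $|s-\Delta|\le B$, then
\begin{equation}\label{eq:sandwich}
s>1+\max\{L(\psi),|Y|+D\}\ \Longrightarrow\ s\in\cS_\psi\ \Longrightarrow\ s\ge L(\psi)-1 .
\end{equation}
Furthermore,
\begin{align}
H(u)&\ge\frac{c\,e^{-u^2/2}}{h(1+u)}&&\text{if }u\ge U\text{ and }|u-\Delta|\le B-1,\label{eq:Hlow}\\
H(u)&\le\frac{C(1+u)^2e^{-u^2/2}}h&&\text{if }\Delta\le B/3\text{ and }0\le u\le0.4B.\label{eq:Hup}
\end{align}
\end{lemma}

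\begin{proof}
On the window, $\mu$ differs from $m+\Delta\nu$ by $\delta$ at $d$ points. So $|z-\Delta|\le\sqrt2\|\epsilon\|_*+\delta\sqrt d$ and $|Y|\le\|\epsilon\|_*+\delta\sqrt d$, and the first claims follow from (\ref{eq:loc}). Splitting $X'(s,\psi)-\mu$ into its parts outside and inside the window gives
\[
\|X'(s,\psi)-\mu\|_*\le\sqrt2\|\epsilon\|_*+|Y|+|s-\Delta|+\delta\sqrt d+\|\psi\|_* .
\]
For $\psi=\psi_1$ we use instead the bound $\|\epsilon\|_*+|s-z|$. For good $\psi$ and $|s-\Delta|\le B$, the norm is thus at most $2.1B<\sqrt\beta/8$, and (\ref{eq:slopes}) applies.

The second implication in (\ref{eq:sandwich}) now follows from $\rho\sqrt{2h}\le1$. For the first, the slopes of length at most $h$ exceed $(2h)^{-1/2}\ge\rho$. A slope of length $h+i$, multiplied by its length, is
\[
\sqrt{h/2}\,(s\pm Y)+O_i\ge\sqrt{h/2}\,(s-|Y|-D)+\rho i>\rho(h+i).
\]

By (\ref{eq:ms}), a random $\psi$ fails to be good with probability at most $n^2e^{-B^2/2}=o(1/h)$. Let $s\ge U$ and $|s-\Delta|\le B$. Then (\ref{eq:sandwich}), (\ref{eq:Llaw}) and Lemma~\ref{lem:bridge} give
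\[
\Pr{}_\psi(s\in\cS_\psi)\ge b_h\big((2h)^{-1/2}\big)^2-o(1/h)\ge c/h .
\]
Integrating against $\varphi$ over $[u,u+1]$ gives (\ref{eq:Hlow}).

If $\Delta\le B/3$, then (\ref{eq:sandwich}) applies to all $|s|\le2B/3$. With (\ref{eq:Llaw}), this gives
\[
H(u)\le\frac Ch\int_{|s|\ge u}(1+|s|)^2\varphi(s)\,ds+e^{-2B^2/9}+n^2e^{-B^2/2}.
\]
The last two terms are at most $e^{-u^2/2}/h$, since $u^2/2\le0.08B^2$ and $B^2/\log n$ is large. This proves (\ref{eq:Hup}).
\end{proof}

\begin{lemma}\label{lem:typical}
We have $d=O_P(\delta^{-2})=o_P(h)$. At $t=\hat\tau$, we have $z=z_{\rm or}+o_P(1)$ and $U=O_P(1)$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eq:loc}). At $t=\tau_k$ we have $Y\sim N(0,1)$, and the tail bound for $Q_{\delta/2-\rho}$ gives $D=O_P(1/\Delta)$. Now move the window by at most $A/\delta^2$ points, for a fixed $A$. The sums that define $z$, $Y$ and $D$ change by $O(1/\delta)$, plus a bounded number of partial sums of at most $A/\delta^2$ errors starting at $\tau_k$ or $\tau_k\pm h$. By Kolmogorov's inequality these are uniformly $O_P(1/\delta)$. After scaling by $h^{-1/2}$, the changes are $O_P(1/\Delta)$.
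\end{proof}

\subsection{Proof of Theorem \ref{th:oracle} and Corollary \ref{cor:holm}}

\begin{proof}[Proof of Theorem \ref{th:oracle}]
By passing to subsequences, we may treat $\Delta>B/3$ and $\Delta\le B/3$ separately. The second case is $\Delta^2\le\beta/3600$. Recall that $\hat p=p_IR$, with $R$ independent of the data, $\log R=O_P(1)$ and $\E R\le4$.

\emph{Case $\Delta>B/3$.} On $\cE$, (\ref{eq:loc}) gives $d<h$. Also $\rho i-O_i\le\|\epsilon\|_*\sqrt i-i\delta/3\le\|\epsilon\|_*^2/\delta$, so $D\le\|\epsilon\|_*^2/\Delta$ and $U\le B/20$. Take $u=\Delta-B/4$ in (\ref{eq:Hlow}). As $z\ge u+B/5$ and $H(z)\le e^{-z^2/2}$,
\[
p_I\le H(z)/H(u)\le Ch(1+u)e^{-uB/5-B^2/50}\le n^{-10}.
\]
This gives (b). It also gives (a), since $p_{\rm or}\le n^{-2}$ with probability tending to 1.

\emph{Case $\Delta\le B/3$, part (a).} With probability tending to 1, Lemma~\ref{lem:select} applies and $U\le\min(z,\Delta)$. Use (\ref{eq:Hlow}) at $z$ and $U$, use (\ref{eq:Hup}) at $z$ and 0, and note that $H(0)\ge H(U)$. Then
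\begin{equation}\label{eq:twosided}
\frac{c\,e^{-z^2/2}}{1+z}\le p_I\le C(1+|z|)^2e^{-z^2/2}(1+U)e^{U^2/2}.
\end{equation}
By Lemma~\ref{lem:typical}, $-2\log p=z^2+O_P(\log\Delta)$. So $\sqrt{-2\log p}=z_{\rm or}+o_P(1)$, and the same is true of $p_{\rm or}$. As $z_{\rm or}\sim N(\Delta,1)$ has a bounded density, (a) holds uniformly over all $\alpha$. The two loops that compute $\hat p$ have success probabilities $H(0)$ and $H(z)/p_0$. By (\ref{eq:Hlow}), both have reciprocals that are $O_P(h)$.

\emph{Case $\Delta\le B/3$, part (b).} By (\ref{eq:loc}), $\Pr(\cE,d\ge h)\le2e^{-(\Delta-1)^2/4}$. It remains to bound the sum of $\E[p_I;\cE,\hat\tau=t]$ over the fewer than $2h$ values of $t$ with $|t-\tau_k|<h$.

Let $\mathbb{P}$ be the law of the data, and $\mathbb{P}_t$ their law when the $k$th change is moved to $t$. The log-likelihood ratio $\log(d\mathbb{P}/d\mathbb{P}_t)$ equals $-\delta|t-\tau_k|$ times the slope of $X$ between $t$ and $\tau_k$. On $\cE\cap\{\hat\tau=t\}$ we therefore have three bounds:
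\begin{itemize}
\item $d\mathbb{P}/d\mathbb{P}_t\le e^{\delta\rho h}\le e^\Delta$, by (\ref{eq:slopes});
\item $L(\psi_1)\le z+1$, by (\ref{eq:sandwich});
\item the upper bound in (\ref{eq:twosided}) if $U\le\Delta$, and $p_I\le1$ otherwise.
\end{itemize}
Under $\mathbb{P}_t$, the variables $z\sim N(\Delta,1)$, $Y\sim N(0,1)$, $D$ and $\psi_1$ are independent, and $\psi_1$ has the law of $\psi$. Integrating out $\psi_1$ by (\ref{eq:Llaw}) gives
\[
\E[p_I;\cE,\hat\tau=t]\le\frac{Ce^\Delta}h\Big\{\Delta^2\,\mathbb{P}_t(U>\Delta)+\Delta\,\E_t\big[(1+|z|)^4e^{-z^2/2}\big]\,\E_t\big[e^{U^2/2};U\le\Delta\big]\Big\}.
\]
Completing the square shows that $\E_t[(1+|z|)^4e^{-z^2/2}]\le C\Delta^4e^{-\Delta^2/4}$.

By the tail bound for $Q_{\delta/2-\rho}$, each side's contribution to $D$ exceeds $y$ with probability at most $e^{-(\Delta-1)y}$. So $\E_te^{uD}\le2\Delta$ for $0\le u\le\Delta-2$. For such $u$, Chernoff's bound gives
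\[
\mathbb{P}_t(|Y|+D>u)\le4\Delta e^{-u^2/2}.
\]
Hence $\mathbb{P}_t(U>\Delta)\le e^{-\Delta^2/2+O(\Delta)}$. Integrating the same tail bound gives $\E_t[e^{U^2/2};U\le\Delta]\le e^{2\Delta}(1+2\Delta^3)$. Summing over $t$ and adding $\Pr(\cE^c)\le n^{-10}$ proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holm}]
On $\cE$ there are exactly $K$ tests. Holm's procedure rejects them all if and only if, for every $j$, the $j$th largest $p$-value is at most $\alpha/j$. This holds if the $p$-values sum to at most $\alpha$. Theorem~\ref{th:oracle}(b) holds for every sequence $k$, and so uniformly in $k$. When $\Delta^2\ge(4+\eta)\log K$, it shows that the expected sum tends to 0.

The oracle's $K$ statistics are independent. The number $j$ of them with absolute value at most $\Delta/2$ is binomial with mean $Ke^{-\Delta^2/8+O(\log\Delta)}$. Each of these has $p$-value at least $2\bar\Phi(\Delta/2)=e^{-\Delta^2/8+O(\log\Delta)}$. If $\Delta^2\le(4-\eta)\log K$, then $j\,\bar\Phi(\Delta/2)\to\infty$ in probability, and the procedure fails.
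\end{proof}

\subsection{Proof of Theorem \ref{th:mc}}

We first reduce all line-conditional tests to a single one. Let $p^+=\Pr(Z\ge z\mid Z\in\cS_{\psi_1})$ be the one-sided version of $p_1$. Fix $t$ with $|t-\tau_k|<h$. Given $X-z\nu$ and $t\in\M(X)$, the statistic $z$ is $N(\nu^T\mu,1)$ truncated to $\cS_{\psi_1}$, and $\nu^T\mu>0$. By the Neyman--Pearson lemma, the most powerful line-conditional test at $t$ rejects when $p^+\le\alpha$. Now sum over $t$, and recall that on $\cE$ at most one such $t$ is detected. For any line-conditional test, this gives
\begin{equation}\label{eq:np}
\Pr(\tau_k\text{ is confirmed})\le\Pr(p^+\le\alpha)+2n^{-9}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:mc}]
The claim for $p_I$ follows from Theorem~\ref{th:oracle}. We work on the event of Lemma~\ref{lem:select}, where $z=\Delta+O_P(1)$ and $U=O_P(1)$. Write $w_j=w_{\psi_j}$ and $L_j=L(\psi_j)$. By passing to subsequences, we may assume that $N\delta^2\to\lambda\in[0,\infty]$.

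\emph{Step 1: three estimates.} For $j\ge2$ we have $\E[w_j(y)\mid X]=H(y)$, while $w_1(y)\le e^{-y^2/2}$. Let $y\in[0,1.1\Delta]$ depend only on $X$. As $\Delta^2/h=\delta^2/2$, (\ref{eq:Hup}) and Markov's inequality give
\begin{equation}\label{eq:sum}
\sum_{j=1}^Nw_j(y)=O_P(1+N\delta^2)\,e^{-y^2/2}.
\end{equation}
Next, fix $u\in(0,1)$. By (\ref{eq:sandwich}), every good $\psi_j$ with $L_j<u\Delta$ has
\begin{equation}\label{eq:active}
w_j(0)\ge\int_{u\Delta+U}^{u\Delta+U+1}\varphi(s)\,ds=\exp\{-u^2\Delta^2/2+O_P(\Delta)\}.
\end{equation}
Finally, by (\ref{eq:Llaw}) and Lemma~\ref{lem:bridge}, for $j\geq2$,
\begin{equation}\label{eq:fresh}
\Pr(L_j<u\Delta\mid X)=\{1+o_P(1)\}\,q(u\delta/2)^2\asymp\delta^2 .
\end{equation}

\emph{Step 2: the case $\lambda=\infty$.} Take $u<v$. A draw fails to be good with probability $o(\delta^2)$, because $\delta^2\ge1/n$. So, with probability tending to 1, at least $cN\delta^2$ of the draws are good and have $L_j<u\Delta$. By (\ref{eq:sum}) and (\ref{eq:active}), $p_N\le\exp\{-(1-u^2)\Delta^2/2+O_P(\Delta)\}$. Hence $\Pr(p_N>\alpha)\to0$, in agreement with (\ref{eq:power}).

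\emph{Step 3: the case $\lambda<\infty$.} Now $N=O(n)$, so all the draws are good with probability tending to 1. The numerator of $p_N$ is $\exp\{-\Delta^2/2+O_P(\Delta)\}$. The upper bound is (\ref{eq:sum}). The lower bound holds because $L_1\le z+1$, so $\cS_{\psi_1}$ contains $[z+U+1,z+U+2]$.

Let $L_*=\min_jL_j$. If $L_*<u\Delta$ with $u<v$, then (\ref{eq:active}) gives $p_N\le\alpha$, except on an event of probability $o(1)$. If $L_*\ge u\Delta$ with $v<u<1$, then (\ref{eq:sandwich}) gives $w_j(0)=w_j(u\Delta-1)$ for every $j$. By (\ref{eq:sum}), the denominator of $p_N$ is then at most $\exp\{-u^2\Delta^2/2+O_P(\Delta)\}$. So $p_N>\alpha$, again except on an event of probability $o(1)$. For $N=1$, the same bounds hold for $p^+$. By (\ref{eq:fresh}),
\[
\Pr(L_*\ge u\Delta)=\Pr(L_1\ge u\Delta)\,\{1-q(u\delta/2)^2\}^{N-1}+o(1).
\]
The last factor converges to a continuous function of $u$. It remains to show that $\Pr(L_1<u\Delta)$ converges to $G_\delta(u)$ for fixed $\delta$, or to $u^2/(2-u)$ if $\delta\to0$, and that these are continuous in $u$. Letting $u\to v$ from each side, and using (\ref{eq:np}), then completes the proof.

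\emph{Step 4: the law of $L_1$.} By definition, $L_1<u\Delta$ if and only if every slope of $X$ at $\hat\tau$ of length at most $h$ exceeds $(z-u\Delta)/\sqrt{2h}=\{1-u+o_P(1)\}\delta/2$.

Replace the data beyond $I_*$ by independent observations that continue the two segments to $\pm\infty$. Let $A_t$ be the event that all slopes at $t$, of any length, exceed $(1-u)\delta/2$. These events are disjoint, since on $A_t$ the partial sums of $X-m$ have their unique maximum at $t$. By (\ref{eq:inv}), that maximum is at distance $O_P(\delta^{-2})$ from $\tau_k$. So by (\ref{eq:slopes}), except on an event of probability $o(1)$, $A_t$ can occur only for $t=\hat\tau$. Also, by (\ref{eq:inv}) and Lemma~\ref{lem:typical}, the slopes at $\hat\tau$ of length more than $h$ are uniformly $\{1+o_P(1)\}\delta/2$. It therefore suffices to show that $\sum_t\Pr(A_t)=G_\delta(u)$, and that this has the stated limit and continuity. Continuity absorbs the $o_P(1)$ term in the previous paragraph.

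The calculation uses two independent random walks, as in \citet{hinkley}. Put $a=u\delta/2$ and $a'=(2-u)\delta/2$. Subtract $(1-u)\delta/2$ from each term of the sums that define the slopes. Then $A_t$ says that the two walks leading away from $t$ stay positive. For $t=\tau_k$ both have drift $a$, so $\Pr(A_t)=q(a)^2$.

For $t=\tau_k+j$ with $j\ge1$, the right-hand walk has drift $a$. The left-hand walk has drift $-a'$ for $j$ steps, and drift $a$ after that. Let $S'$ be a walk with drift $-a'$, independent of $Q_a$. Then
\[
\Pr(A_{\tau_k+j})=q(a)\Pr(S'_1>0,\ldots,S'_j>0,\ S'_j>Q_a).
\]
Reversing the first $j$ steps \citep[Section XII.2]{feller} turns $\{S'_1>0,\ldots,S'_j>0\}$ into the event that $S'_j$ is a strict record, and leaves $S'_j$ unchanged. A record is the overall maximum of $S'$ with probability $q(a')$, independently of the past. Hence
\[
\sum_{j\ge1}\Pr(A_{\tau_k+j})=\frac{q(a)}{q(a')}\Pr(Q_{a'}>Q_a).
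\]
The terms with $t<\tau_k$ give the same sum, so $\sum_t\Pr(A_t)=G_\delta(u)$.

This is continuous in $u$. Indeed $Q_a$ is almost surely continuous in $a$, and $Q_a=Q_{a'}$ only when both are zero, which has probability $q(a)q(a')$. The event that the infimum of the slopes at $\tau_k$ lies strictly between 0 and $(1-u)\delta/2$ is disjoint from every $A_t$. So $1-G_\delta(u)\ge q(\delta/2)^2-q(a)^2>0$.

As $\delta\to0$, we have $q(a)\to0$ and $q(a)/q(a')\to u/(2-u)$. The exponential limits give $\Pr(Q_{a'}>Q_a)\to a/(a+a')=u/2$. Thus $G_\delta(u)\to u^2/(2-u)$. Finally $q(v\delta/2)^2\sim v^2\delta^2/2$, which gives the factor $e^{-\lambda v^2/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:poly}}

Here $\Delta$ may be so large that moving along the line creates new changes, and Lemma~\ref{lem:structure} no longer describes the whole line. We use instead a pattern in four observations that prevents detection, whatever the other data are.

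\begin{lemma}\label{lem:block}
If $-\sqrt\beta/2<x_t-x_{t+1}<0$ and $x_{t-1}+x_t>x_{t+1}+x_{t+2}$, then $t\notin\M(x)$.
\end{lemma}

\begin{proof}
Suppose a minimiser changes from level $\theta$ to level $\theta'$ at $t$. First let both adjacent segments have at least two points. Moving the change by one or two places cannot reduce the sum of squares. So $x_t$ and $(x_{t-1}+x_t)/2$ are at least as close to $\theta$ as to $\theta'$, and the reverse holds for $x_{t+1}$ and $(x_{t+1}+x_{t+2})/2$. The differences $x_t-x_{t+1}$ and $x_{t-1}+x_t-x_{t+1}-x_{t+2}$ then cannot have opposite signs, which is a contradiction.

Now let the left segment be the single point $t$, so that $\theta=x_t$. Moving the change one place to the right shows that $|x_{t+1}-\theta'|\le|x_{t+1}-x_t|$. Giving the point $t$ the level $\theta'$ removes a change, so $|x_t-\theta'|\ge\sqrt\beta$. Together these give $|x_t-x_{t+1}|\ge\sqrt\beta/2$, again a contradiction. The case of a single point on the right is symmetric.
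\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Constants may now depend on $\delta$ and $\alpha$. Note that $h\asymp\Delta^2\to\infty$. Take $t=\tau_k$. Let $m^\circ$ be the average of the sample means of $I_k\setminus\{t\}$ and $I_{k+1}\setminus\{t+1\}$. For a small constant $\eta>0$, let $F$ be the event on which:
\begin{enumerate}
\item[(i)] $X_t-m^\circ$ and $m^\circ-X_{t+1}$ both lie in $(\eta/h,2\eta/h)$;
\item[(ii)] $X_{t-1}-m\ge10\delta$, $m-X_{t+2}\ge10\delta$, and $|m^\circ-m|\le1$;
\item[(iii)] $\bar X_{(u,t-2]}-m>\delta/4$ for all $u<t-2$ in $I_*$, and $m-\bar X_{(t+2,u]}>\delta/4$ for all $u>t+2$ in $I_*$;
\item[(iv)] $\cE$ holds and $|z-\Delta|\le\Delta/10$.
\end{enumerate}
Conditions (ii) and (iii) do not involve $X_t$ or $X_{t+1}$. They hold together with probability bounded away from zero, since (iii) has probability at least $q(\delta/4)^2$ and $m^\circ-m=o_P(1)$. Given the other observations, (i) then has probability at least $c\eta^2/h^2$. Condition (iv) fails with probability $o(h^{-2})$. Hence $\Pr(F)\ge c\eta^2\Delta^{-4}$.

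We next show that, on $F$,
\begin{equation}\label{eq:inside}
[z,z+1/\Delta]\subset\cS_{\psi_1}.
\end{equation}
For $s$ in this interval, Lemma~\ref{lem:structure} applies to $X'(s,\psi_1)=X+(s-z)\nu$. The perturbation changes the sample means of $I_k$ and $I_{k+1}$ by $O(1/\ell)$. So $\hat m=m^\circ+O(\beta/\ell)=m^\circ+o(1/h)$, and also $|\hat m-m|\le\rho<\delta/4$. The perturbation raises points to the left of $t$ and lowers points to the right. By (i)--(iii), $t$ is then the unique maximiser in Lemma~\ref{lem:structure}. This proves (\ref{eq:inside}), and in particular $\hat\tau=t$.

Moving from $z$ to $s<z$ lowers both $x_t-x_{t+1}$ and $(x_{t-1}+x_t-x_{t+1}-x_{t+2})/2$ by $(z-s)\delta/\Delta$. On $F$, the first starts in $(0,4\eta/h)$ and the second starts above $10\delta$. Put $g=2\eta\delta/\Delta$, so that $g\delta/\Delta=4\eta/h$. By Lemma~\ref{lem:block}, $\cS_{\psi_1}$ has no points in $(z-10\Delta,z-g)$. With (\ref{eq:inside}),
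\[
\frac{\Pr(Z<z,\ Z\in\cS_{\psi_1})}{\Pr(Z\ge z,\ Z\in\cS_{\psi_1})}\le\frac{g\,\varphi(z-g)+\bar\Phi(8\Delta)}{\varphi(z+1/\Delta)/\Delta}\le C\eta+o(1),
\]
where $C$ does not depend on $\eta\le1$. For $\eta$ small enough, we get $p_1\ge p^+>\alpha$ on $F$. With (\ref{eq:np}) and $n^{-9}=o(\Delta^{-4})$, this proves the claim for line-conditional tests.

Finally, consider a further draw $\psi$. Its entries at $t-1,\ldots,t+2$ converge in law to independent standard normals. So, with probability at least $c$, we have
\[
\psi(t)-\psi(t+1)\in[-20\delta,-10\delta],\qquad\psi(t-1)+\psi(t)-\psi(t+1)-\psi(t+2)\ge20\delta,
\]
where $\psi(i)$ is the entry at position $i$. By Lemma~\ref{lem:block}, $\cS_\psi$ then has no points in $[-5\Delta,5\Delta]$. Such a draw adds the same amount to the numerator and denominator of $p_N$. With probability at least $c^{N-1}$, independently of $X$, all $N-1$ further draws are of this kind. In that case $p_N\ge p_1>\alpha$ on $F$.
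\end{proof}

\end{document}
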